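\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{The Higgs Mass as a Test of\\ ETC Generation of the Top Quark Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\rho$ parameter and flavor constraints on an extended technicolor top mass can be evaded by raising the technicolor scale and making the Higgs a Goldstone boson. We derive a constraint which does not decouple in this way. For one technidoublet we prove, to all orders in the technicolor coupling, that the top loop contribution to $m_h^2$ is the integral of a nonnegative function. This function is bounded below at long distances, and it bounds the electroweak contribution point by point. A lower bound on $m_h/m_t$ follows. For unenhanced SU(2) technicolor at the TeV scale, lattice results and estimates of two correlator ratios give $m_h>1.5\,m_t$, while the measured ratio of running masses is at most $0.76$. The minimal model then fails unless a further interaction of definite sign is added.
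\end{abstract}

\section{Introduction}

The top quark is the hardest fermion for extended technicolor (ETC) \cite{etc} to accommodate. Randall \cite{randall} examined a model with one technidoublet and no enhancement of the condensate. She found large effects in the $\rho$ parameter and in $B$--$\overline B$ mixing, but unknown strong matrix elements prevented her from excluding it. Measurements of $Z\to b\overline b$ later ruled out the simplest models of this kind \cite{zbb}.

The mechanism survived, however. With a symplectic technicolor group, the same fermions produce a Goldstone Higgs boson \cite{kg,gelt,cs}. The decay constant $f$ can then exceed $v=246$ GeV, and all of the above effects fall as $v^2/f^2$. This model was found to agree with precision and Higgs data for $v/f\lesssim0.24$ \cite{arbey}, and it has become a standard benchmark \cite{review}.

One quantity does not decouple. The top loop gives $m_h^2=C_tm_t^2/4$ for any $f$, where $C_t$ is a strong interaction constant \cite{gelt,cs}. Ref.~\cite{gelt} regards even the sign of this constant as incalculable. It assumes that the sign is positive and that the top loop exceeds the gauge loops. Refs.~\cite{cs,arbey} neglect the gauge loops and choose $C_t\approx2$ to fit the Higgs mass. For the related case of a partially composite top, the sign has been obtained in a large-$N$ limit \cite{gs}, and relative signs follow from group theory \cite{bf}.

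We go beyond these analyses in three ways. First, we prove that $C_t$ is positive and bound it from below, with or without walking. Second, we prove an inequality which limits how much of the top loop the gauge loops can cancel. Third, we show that in the simplest ETC group the remaining gauge boson exchanges do not supply the missing cancellation.

Our method is that of the QCD inequalities \cite{ineq}, and our proofs have the same standing as those. The positive operator $E$ used below is the one with which Witten fixed the sign of the gauge loop \cite{witten}. Cohen used its positivity in disconnected diagrams \cite{cohen}, and ref.~\cite{clt} applied QCD inequalities to chiral constants. The observation that the top loop extends up to the mass of the mediator appears as an estimate in ref.~\cite{chung}. To our knowledge, the pointwise inequality (\ref{second}) and the bounds (\ref{ct}) and (\ref{main}) are new.

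The bounds contain no factorized matrix element. Their numerical values depend on the condensate and on two ratios of ordinary two-point functions to their free values. We estimate these ratios rather than derive them, and we show how large the errors would have to be to change the conclusion.

We begin with the model and a sum rule for the Higgs mass. We then prove the inequalities and compare with experiment. Finally we consider the other interactions which accompany the top mass.

\section{Top Quark Mass and Vacuum Alignment}

The technicolor group is Sp($N$), with $N$ even and Sp(2) = SU(2). The technifermions $Q_L=(U_L,D_L)$, $U_R$ and $D_R$ are in the fundamental representation. Further electroweak neutral flavors with positive masses may be present. The left handed fields $\psi=(U_L,D_L,U_R^c,D_R^c)$ have an SU(4) symmetry. We take it to break to Sp(4), as is found on the lattice for $N=2$ \cite{lattice}. The condensate is proportional to
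\begin{equation}
\Phi=\begin{pmatrix}\epsilon\cos\theta&\sin\theta\\-\sin\theta&-\epsilon\cos\theta\end{pmatrix},
\qquad v=f\sin\theta ,
\end{equation}
where $\epsilon=i\sigma_2$. The ordinary technicolor vacuum is $\theta=\pi/2$, and in it we define $\Sigma=|\vev{\overline UU}|=bf^3$. The Higgs boson is the fluctuation of $f\theta$.

Exchange of a sideways ETC boson of mass $M$ gives
\begin{equation}\label{side}
{\cal L}=-G\,J_\mu^\dagger J^\mu,\qquad
J_\mu=\overline Q_L\gamma_\mu q_L+\overline U_R\gamma_\mu t_R,\qquad G=\frac{g_{ETC}^2}{M^2}.
\end{equation}
After a Fierz transformation, the cross term is
\begin{equation}\label{massop}
2G\,(\overline q_{Li}t_R)\,O_i+{\rm h.c.},\qquad O_i=\overline U_RQ_{Li},
\end{equation}
so that
\begin{equation}\label{mt}
m_t=G\Sigma\sin\theta=Gbf^2v .
\end{equation}
Refs.~\cite{gelt,cs,arbey} keep only the operator (\ref{massop}). We do the same until Section 6.

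The amplitudes studied in ref.~\cite{randall} are proportional to $G$, and were evaluated for $b=4\pi$ and $f=v$. By eq.~(\ref{mt}) they scale as $(4\pi/b)\,v^2/f^2$. This factor is about $1/50$ for $b=40$ and $f=1$ TeV, and it can be made as small as one likes.

\section{Higgs Potential from ETC}

We work to leading nonvanishing order in $G$, in the electroweak couplings and in the technifermion masses. Technicolor is treated exactly. We use a Euclidean regulator which preserves chiral symmetry and positivity of the measure, such as overlap fermions \cite{overlap}. The cutoff is at a distance $a\sim1/M$. The condensate $\Sigma$ is defined at this scale, and loop integrals run over $|x|>a$.

The vacuum is selected by a mass term proportional to $m\Phi$, with $m\to0^+$ after the infinite volume limit. At $\theta=\pi/2$ this is a common Dirac mass for $U$ and $D$, so the measure is positive. In a fixed technigluon field, the part of the propagator $(\slashed D+m)^{-1}$ which commutes with $\gamma_5$ is
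\begin{equation}
E=\frac{m}{m^2-\slashed D^2}=E_L+E_R,\qquad E_{L,R}=P_{L,R}E .
\end{equation}
Since $\slashed D$ is antihermitian, $E_L$ and $E_R$ are nonnegative operators. We define
\begin{align}
n_{L,R}(x)&=\tr E_{L,R}(x,x), & W(x)&=\vev{n_L(x)\,n_R(0)},\\
C_{\mu\nu}(x)&=\vev{\tr\left[\gamma_\mu E_L(x,0)\gamma_\nu E_R(0,x)\right]}, & C(x)&=C_{\mu\mu}(x).
\end{align}
The traces are over spin and technicolor, and $\vev{n_L}=\vev{n_R}=\Sigma/2$.

Every other $\theta$ is reached by an SU(4) rotation, which leaves the measure unchanged. By Sp(4) invariance, the contraction of $\psi^i$ with $\psi_j^\dagger$ is proportional to $\delta^i_j$, and so is independent of $\theta$. The contraction of $\psi^i$ with $\psi^j$ is $\Phi^{ij}$ times $E_L$, and its conjugate involves $E_R$. Therefore
\begin{equation}\label{oo}
\sum_i\vev{O_i(x)O_i^\dagger(0)}=2P(x)+\sin^2\theta\;W(x).
\end{equation}
Here $P$ is the connected diagram, which is also the full correlator of $\overline U_RD_L$ at $\theta=\pi/2$.

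For currents of $\psi$ with flavor matrices $X$ and $Y$, the $\theta$ dependent part is
\begin{equation}\label{jj}
\vev{J^X_\mu(x)J^Y_\nu(0)}\supset\tr\left(X\Phi Y^T\Phi^\dagger\right)C_{\mu\nu}(x).
\end{equation}
The normalization is fixed at $\theta=\pi/2$, where the correlator of the $U_L$ and $U_R$ currents is $-C_{\mu\nu}$. For $X={\rm diag}(x_Q,x_Q,x_U,x_D)$ one finds
\begin{equation}\label{diag}
\tfrac12\tr\left(X\Phi X^T\Phi^\dagger\right)={\rm const}-(x_Q-x_U)(x_Q-x_D)\sin^2\theta .
\end{equation}
A gauge boson coupled to $J^X$ contributes to the vacuum energy this factor, times the integral of $C$ against its propagator \cite{align}. Hypercharge has $x_Q=0$ and $x_D=-x_U=g'/2$, so the factor is $\frac14g'^2\sin^2\theta$. In the same way, each SU(2)$_L$ boson gives $\frac14g^2\sin^2\theta$.

For the top loop we need the correlator of $\overline q_{Li}t_R$. The free propagator is $\slashed x/(2\pi^2x^4)$, so for three colors this correlator is $3/(2\pi^4x^6)$. The potential is then
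\begin{equation}\label{pot}
V=-A\sin^2\theta-A'\cos\theta,\qquad
A=\int d^4x\left[\frac{6G^2}{\pi^4x^6}\,W-\frac{3g^2+g'^2}{16\pi^2x^2}\,C\right],
\end{equation}
where $A'$ comes from the technifermion masses. At a minimum with $v\neq0$ we have $A'=2A\cos\theta$, and hence $m_h^2=V''/f^2=2A\sin^2\theta/f^2$.

It is convenient to introduce
\begin{equation}
u=\frac1{4\pi^2f^2x^2},\qquad r=\frac{2M_W^2+M_Z^2}{m_t^2},\qquad\beta=\frac{b^2}{384\pi^2},
\end{equation}
together with $\hat W=4W/\Sigma^2$ and $\hat C=4C/\Sigma^2$. Using $d^4x/x^6\to4\pi^4f^2\,du$ and eq.~(\ref{mt}), we obtain the sum rule
\begin{equation}\label{sum}
m_h^2=12\,m_t^2\int du\left[\hat W-\frac{r\beta}{u^2}\,\hat C\right]+\Delta .
\end{equation}
We have added a term $\Delta$ for any other source of SU(4) breaking, in particular four-technifermion operators at the cutoff. The minimal model has $\Delta=0$. The top loop constant is $C_t=48\int du\,\hat W$.

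\section{Inequalities for the Correlation Functions}

We now prove three inequalities. The first is immediate. The diagonal elements of a nonnegative operator are nonnegative, so $n_L$ and $n_R$ are nonnegative in every gauge field. Since the measure is positive,
\begin{equation}\label{first}
W(x)\ge0 .
\end{equation}
The top loop therefore favors electroweak breaking at every distance.

The second inequality is that, for any orthogonal matrix $R_{\mu\nu}$,
\begin{equation}\label{second}
|R_{\mu\nu}C_{\mu\nu}(x)|\le W(x),\qquad\mbox{and in particular}\qquad|C(x)|\le W(x).
\end{equation}
To prove it, fix the gauge field and define the operators
\begin{equation}
a_\mu(x)=E_L^{1/2}\,\gamma_\mu|x\rangle\langle x|\,E_R^{1/2}.
\end{equation}
The quantity averaged in $C_{\mu\nu}$ is the inner product $\Tr[a_\mu(x)^\dagger a_\nu(0)]$. The Schwarz inequality gives
\begin{equation}\label{schwarz}
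\left|R_{\mu\nu}\Tr[a_\mu(x)^\dagger a_\nu(0)]\right|\le\sqrt{c(x)c(0)},\qquad
c(x)=\Tr[a_\mu(x)^\dagger a_\mu(x)] .
\end{equation}
Let $e_{L,R}(x)$ be the trace of $E_{L,R}(x,x)$ over spin alone. These are nonnegative $N\times N$ matrices. Because $\gamma_\mu\sigma_{\alpha\beta}\gamma_\mu=0$, we have $\gamma_\mu E_L(x,x)\gamma_\mu=2e_LP_R$, and so $c=2\tr(e_Le_R)$.

The representation is pseudoreal, which implies $e_L^*=\Omega^{-1}e_L\Omega$, where $\Omega$ is the symplectic form. Thus $e_L$ commutes with an antiunitary map whose square is $-1$, and its eigenvalues come in equal pairs. None can exceed half the trace, so
\begin{equation}\label{kramers}
c(x)\le n_L(x)\,n_R(x).
\end{equation}
It follows that
\begin{equation}
\sqrt{c(x)c(0)}\le\sqrt{n_L(x)n_R(0)\;n_R(x)n_L(0)}\le\tfrac12\left[n_L(x)n_R(0)+n_R(x)n_L(0)\right].
\end{equation}
Averaging over gauge fields and using $W(-x)=W(x)$ proves eq.~(\ref{second}). For $N=2$ the matrix $e_L$ is proportional to the identity, so $C(0)=W(0)$ and the constant cannot be improved.

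The third inequality bounds $W$ from below. At $\theta=\pi/2$, the correlator of $\overline U_RU_L+\overline D_RD_L$ with its conjugate is $4W+2P$. In its spectral representation the vacuum contributes $\Sigma^2$, and every other state contributes a nonnegative amount. Hence $W\ge\Sigma^2/4-P/2$.

The Goldstone pole in $P$ is fixed by the Ward identity $|\langle0|\overline Ui\gamma_5D|\pi\rangle|=\sqrt2\,\Sigma/f$. It equals $\Sigma^2u/2$. Writing $P_c$ for the rest of $P$, we have
\begin{equation}\label{third}
\hat W\ge1-u-\frac{2P_c}{\Sigma^2}.
\end{equation}
None of these three inequalities assumes anything about the running of the technicolor coupling.

\section{Higgs Mass Constraint}

We measure the remaining correlators in units of the free field value of $P$, which is $\Pi_0=N/(2\pi^4x^6)$. Choose any $u_1>0$ below the cutoff, and define
\begin{equation}
\kappa_P=\sup_{u\le u_1}\frac{P_c}{\Pi_0},\qquad\kappa_C=\sup_u\frac{C}{\Pi_0}.
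\end{equation}
Since $4\Pi_0/\Sigma^2=Nu^3/(3\beta)$, these definitions and eq.~(\ref{third}) give
\begin{equation}\label{long}
\hat W\ge1-u-\frac{\kappa_PN}{6\beta}u^3\quad(u\le u_1),\qquad
\hat C\le\frac{\kappa_CN}{3\beta}u^3 .
\end{equation}
Integrating the first of these up to $u_1$, and using eq.~(\ref{first}) beyond, we find
\begin{equation}\label{ct}
C_t\ge48u_1-24u_1^2-\frac{2\kappa_PN}{\beta}u_1^4 .
\end{equation}
The ratio $\kappa_P/\beta$ is independent of the renormalization of the scalar density, so this bound is not weakened by a walking enhancement of $\Sigma$.

To include the gauge loops, we divide the integral (\ref{sum}) into three regions.
\begin{itemize}
\item For $u\le u_1$, eq.~(\ref{long}) shows that the integrand is at least
\[
1-u-\frac{\kappa_PN}{6\beta}u^3-\frac{\kappa_CNr}{3}u .
\]
\item For $u_1<u<\sqrt{r\beta}$, if this region exists, we use $\hat W\ge\hat C$. The integrand is at least
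\[
-\left(\frac{r\beta}{u^2}-1\right)\hat C\ \ge\ -\frac{\kappa_CN}{3\beta}\,u\,(r\beta-u^2).
\]
\item For all larger $u$ we have $r\beta/u^2\le1$, and the integrand is nonnegative by eq.~(\ref{second}).
\end{itemize}
Adding the three pieces gives our main result,
\begin{equation}\label{main}
m_h^2\ge F(r)\,m_t^2+\Delta ,
\end{equation}
where, with $(y)_+=\max(y,0)$,
\begin{equation}\label{F}
F(r)=12u_1-(6+2\kappa_CNr)\,u_1^2-\frac{\kappa_PN}{2\beta}\,u_1^4-\frac{\kappa_CN}{\beta}\,(r\beta-u_1^2)_+^2 .
\end{equation}
Neither $f$ nor any mixing angle appears.

We now put in numbers. The masses in eq.~(\ref{main}) are standard model running parameters, $m_h^2=2\lambda v^2$ and $m_t^2=y_t^2v^2/2$, at a scale $1/x$ of a few times $f$. We neglect finite corrections of order $\alpha_s$. At the top mass, $\lambda=0.126$ and $y_t=0.937$ \cite{sm}, and $\lambda/y_t^2$ decreases with scale. Experiment therefore requires
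\begin{equation}\label{exp}
m_h^2/m_t^2\le0.58 .
\end{equation}
The ratio $r$ is $0.8$ at the top mass, about $1.1$ at 10 TeV, and about $1.4$ at $10^6$ GeV. We use $r=1.2$ for $f$ near a TeV, and $r=1.5$ for $f$ up to 100 TeV.

For SU(2) technicolor, the lattice calculation of ref.~\cite{lattice} gives $b\approx37$ and $b\approx44$ at two renormalization points, with errors near 20\%. We take $b=40$. The same calculation gives vector and axial masses $m_V/f=13.1\pm2.2$ and $m_A/f=14.5\pm3.6$.

We have no lattice values for $\kappa_C$ and $\kappa_P$, and must estimate them. The function $4C$ is the difference of the traced vector and axial correlators. Each of these is positive in the chiral limit and has the free value $4\Pi_0$. Thus $\kappa_C$ is at most the largest ratio of the vector correlator to its free value. In QCD this ratio is known from data to stay close to one out to about a fermi \cite{shuryak}.

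A second estimate comes from saturating the Weinberg sum rules with resonances of nearly equal mass $\overline m=13.8f$. This gives
\begin{equation}\label{res}
C=\frac{3f^2\overline m^4}{16\pi^2}K_0(z),\qquad
\frac{C}{\Pi_0}=\frac{3\pi^2f^2}{8N\overline m^2}\,z^6K_0(z),\qquad z=\overline m|x| .
\end{equation}
The maximum of $z^6K_0$ is 59, so $\kappa_C\approx0.6$. We take $\kappa_C=1$. We take $\kappa_P=4$, to allow for the large radiative corrections to scalar correlators. Table 1 shows the result, and the effect of changing each input.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc|c}
$r$&$b$&$\kappa_P$&$\kappa_C$&$u_1$&$F$\\ \hline
1.2&40&4&1&0.50&2.39\\
1.5&40&4&1&0.50&1.71\\
1.2&$4\pi$&4&1&0.25&1.95\\
1.2&60&4&1&0.50&1.36\\
1.2&40&50&1&0.25&0.92\\
1.2&40&4&2&0.40&0.92
\end{tabular}
\caption{The lower bound (\ref{F}) on $m_h^2/m_t^2$ for $N=2$ and $\Delta\ge0$. The measured value is at most $0.58$. The range of $b$ also allows for matching the lattice condensate to the ETC cutoff.}
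\end{table}

With our central inputs, $m_h>1.5\,m_t$ for $f$ near a TeV, and $m_h>1.3\,m_t$ up to $f\sim100$ TeV. Every entry violates eq.~(\ref{exp}). To remove the conflict by changing one input, one needs $\kappa_C\gtrsim2.3$, or $\kappa_P\gtrsim100$, or an enhanced condensate with $b\gtrsim70$.

The central inputs also give $C_t>15$ from eq.~(\ref{ct}), to be compared with the fitted value $C_t\approx2$. This alone would not have settled the question. With the form (\ref{res}), the gauge loops contribute about $-3.6\,r\,m_t^2$, which is enough to cancel a top loop with $C_t=15$. Eq.~(\ref{second}) removes this possibility, because a large gauge loop at short distances forces a larger top loop there.

\section{Other ETC Interactions}

We now ask whether the rest of the ETC sector can repair the Higgs mass. We consider the simplest group, SU($N+3$), with each of $Q_L$, $U_R$ and $D_R$ joined to a color triplet in a fundamental. We neglect the mixing of ETC bosons with hypercharge.

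One might first worry that the positivity of the top loop is an artifact of the cutoff. It is not. Keep the sideways boson as a field $\chi_\mu$, with its coupling absorbed. In a fixed bosonic background, integrating out the technifermions gives the top quark nonlocal mass terms $\mu_{L,R}\sin\theta$, where
\begin{equation}
\mu_{L,R}=\slashed\chi^\dagger E_{L,R}\slashed\chi\ge0 .
\end{equation}
Let $S_0=-S_0^\dagger$ be the free quark propagator. The contribution of the top loop to the logarithm of the fermion determinant is
\begin{equation}
\sin^2\theta\,\Tr\left[\mu_LS_0\,\mu_RS_0^\dagger\right]\ge0 .
\end{equation}
This remains nonnegative if $S_0(x-y)$ is set to zero for $|x-y|>\ell$. The part so removed contains a quark line longer than $\ell$. For $M\ell\gg1$ it reduces to the top term of eq.~(\ref{pot}), restricted to $|x|>\ell$. Thus the short distance part of the top loop adds to the long distance part in the full theory as well.

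Next, eq.~(\ref{side}) contains two operators besides (\ref{massop}). The right handed one involves the current $\overline U_R\gamma_\mu U_R$, and gives no potential by eq.~(\ref{diag}). The left handed one is
\begin{equation}
-G\,(\overline q_{Li}\gamma^\mu q_{Lj})(\overline Q_{Lj}\gamma_\mu Q_{Li}),
\end{equation}
and it contributes at the same order as the top loop. Up to sign, the quark current correlator is $3R_{\mu\nu}/(2\pi^4x^6)$, where $R_{\mu\nu}=\delta_{\mu\nu}-2x_\mu x_\nu/x^2$ is orthogonal. The flavor trace in eq.~(\ref{jj}), summed over $i$ and $j$, is $-2\cos^2\theta$. By eq.~(\ref{second}), the new term in the integrand of $A$ has magnitude
\begin{equation}
\frac{3G^2}{2\pi^4x^6}\,|R_{\mu\nu}C_{\mu\nu}|\le\frac14\cdot\frac{6G^2}{\pi^4x^6}\,W .
\end{equation}
It can cancel at most a quarter of the top loop. The sideways coupling of $D_R$ to its triplet partner adds a second copy of both terms, whose sum is likewise nonnegative. A mass for that partner multiplies both by the same positive function of $x$. Repeating the argument of Section 5 with $\hat W$ weighted by $3/4$, we get
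\begin{equation}\label{full}
m_h^2\ge\tfrac34F(4r/3)\,m_t^2+\Delta ,
\end{equation}
where $\Delta$ now comes from the four-technifermion operators. For the central inputs the coefficient of $m_t^2$ is $1.08$, still well above eq.~(\ref{exp}).

It remains to find the sign of $\Delta$, which we do at tree level in ETC exchange. The other heavy bosons act on the technicolor index by hermitian matrices $T$ orthogonal to the Sp($N$) generators, so that $\Omega T^T\Omega^{-1}=T$. We absorb the ratio of coupling to mass into $T$. On $\psi$ such a boson acts as $T\otimes{\rm diag}(1,1,-1,-1)$. Eq.~(\ref{diag}) and the spin identity of Section 4 give
\begin{equation}\label{delta}
\Delta=\frac{16\sin^2\theta}{f^2}\sum_T\vev{\tr(Te_LTe_R)}\ge0 ,
\end{equation}
because $Te_LT$ and $e_R$ are nonnegative matrices. These bosons can only make the Higgs heavier.

Nor can their coupling be made negligible. Let $\Lambda_k$ be the $3N$ sideways generators. Then
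\begin{equation}
H=\sum_k[\Lambda_k,\Lambda_k^\dagger]={\rm diag}(3\cdot{\bf 1}_N,\,-N\cdot{\bf 1}_3).
\end{equation}
Suppose ETC is broken by expectation values $\phi$ whose $H$ charges are at most $h$ in magnitude. The sideways and diagonal exchanges then have strengths
\begin{equation}
G^{-1}=|\Lambda_k\phi|^2+|\Lambda_k^\dagger\phi|^2,\qquad T_H^2=\frac9{2|H\phi|^2}.
\end{equation}
A component $\phi_j$ of charge $h_j$ satisfies $\sum_k(|\Lambda_k^\dagger\phi_j|^2-|\Lambda_k\phi_j|^2)=h_j|\phi_j|^2$, and components of different charge do not interfere. Therefore
\begin{equation}
\frac{3N}{G}\ge\sum_j|h_j||\phi_j|^2\ge\frac{|H\phi|^2}{h},\qquad\mbox{so that}\qquad T_H^2\ge\frac{3G}{2Nh}.
\end{equation}
This is the analog of the familiar bound on $M_Z/M_W$ for Higgs fields of given isospin. For $N=2$, where $C(0)=W(0)$, it gives
\begin{equation}
\Delta\ge\frac{3}{2h}\,b\,m_tv\,\hat W(x=0).
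\end{equation}
A two-index tensor has $h=6$. If we factorize, for the purpose of an estimate only, then $\hat W(x=0)=1$ and $m_h$ is about $4m_t$ or more. The true discrepancy is probably much larger than the one we have bounded.

\section{Conclusion}

We have shown that the Higgs mass tests an ETC origin of the top mass at scales where the $\rho$ parameter and flavor changing processes no longer do. The top loop has a definite sign and a minimum size, and the electroweak loops can cancel only a limited part of it. With the inputs of Section 5, minimal SU(2) technicolor with an unenhanced top mass gives a value of $m_h^2/m_t^2$ at least four times too large for $f$ near a TeV. The conflict persists up to $f\sim100$ TeV. Embedding the TeV scale model in the simplest ETC group does not remove it.

The inequalities of Section 4 are exact in the technicolor coupling, but the numerical exclusion has two limitations. It uses estimates of $\kappa_C$ and $\kappa_P$, although both could be obtained from connected lattice two-point functions. It also treats ETC exchange as local and to leading order, as in ref.~\cite{randall}, while $M\approx8\,g_{ETC}f$ is not far above the technicolor resonances. We have not addressed models in which the Higgs is a light dilaton.

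Eq.~(\ref{main}) also shows what a viable model needs. One possibility is a strongly enhanced condensate. In that case eq.~(\ref{ct}) still holds, and the gauge loops must cancel most of the top loop. The other is a new interaction with $\Delta\lesssim-1.8\,m_t^2$. This could come from top partners or mirror quarks, or from heavy gauge bosons coupled like the electroweak ones.

\begin{thebibliography}{99}
\bibitem{etc} S. Dimopoulos and L. Susskind, Nucl. Phys. B155 (1979) 237; E. Eichten and K. Lane, Phys. Lett. B90 (1980) 125.
\bibitem{randall} L. Randall, ``Testing ETC Generation of the Top Quark Mass,'' MIT-CTP-2111 (1992).
\bibitem{zbb} R. S. Chivukula, S. B. Selipsky and E. H. Simmons, hep-ph/9204214; E. H. Simmons, hep-ph/9707452.
\bibitem{kg} D. B. Kaplan and H. Georgi, Phys. Lett. B136 (1984) 183.
\bibitem{gelt} J. Galloway, J. A. Evans, M. A. Luty and R. A. Tacchi, arXiv:1001.1361.
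\bibitem{cs} G. Cacciapaglia and F. Sannino, arXiv:1402.0233.
\bibitem{arbey} A. Arbey, G. Cacciapaglia, H. Cai, A. Deandrea, S. Le Corre and F. Sannino, arXiv:1502.04718.
\bibitem{review} G. Cacciapaglia, C. Pica and F. Sannino, arXiv:2002.04914.
\bibitem{gs} M. Golterman and Y. Shamir, arXiv:1502.00390.
\bibitem{bf} A. Banerjee and G. Ferretti, arXiv:2302.11598.
\bibitem{ineq} D. Weingarten, Phys. Rev. Lett. 51 (1983) 1830; C. Vafa and E. Witten, Nucl. Phys. B234 (1984) 173.
\bibitem{witten} E. Witten, Phys. Rev. Lett. 51 (1983) 2351.
\bibitem{cohen} T. D. Cohen, Phys. Rev. D54 (1996) R1867.
\bibitem{clt} J. Comellas, J. I. Latorre and J. Taron, hep-ph/9507258.
\bibitem{chung} Y. Chung, arXiv:2110.03125.
\bibitem{lattice} R. Arthur, V. Drach, M. Hansen, A. Hietanen, C. Pica and F. Sannino, arXiv:1602.06559.
\bibitem{overlap} H. Neuberger, Phys. Lett. B417 (1998) 141.
\bibitem{align} T. Das, G. S. Guralnik, V. S. Mathur, F. E. Low and J. E. Young, Phys. Rev. Lett. 18 (1967) 759; M. E. Peskin, Nucl. Phys. B175 (1980) 197; J. Preskill, Nucl. Phys. B177 (1981) 21.
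\bibitem{sm} D. Buttazzo et al., arXiv:1307.3536.
\bibitem{shuryak} E. V. Shuryak, Rev. Mod. Phys. 65 (1993) 1; T. Sch\"afer and E. V. Shuryak, hep-ph/0010116.
\end{thebibliography}

\end{document}
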